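\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\def\CT{{\mathcal T}}
\def\CI{{\mathcal I}}
\def\CN{{\mathcal N}}
\def\g{{\mathfrak g}}
\def\bh{{\mathbf h}}
\def\by{{\mathbf y}}
\def\bw{{\mathbf w}}
\def\bu{{\mathbf u}}
\def\ep{\varepsilon}

\begin{document}

\title{The $a$-Theorem and Sharp Bounds on the $a$-Anomaly\\ in Six-Dimensional Superconformal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent C\'ordova, Dumitrescu, and Intriligator showed that six-dimensional superconformal field theories (SCFTs) with a tensor branch have a positive $a$-type Weyl anomaly. We strengthen this to a lower bound on $a$ in terms of the massless content of any supersymmetric vacuum, on the tensor branch, the Higgs branch, or a mixed branch. In particular we prove the $a$-theorem for Higgs branch flows, which was previously known for special families of flows, and we show that it holds with a sharp gap, $\Delta a\geq 96/7$. The $A_1$ $(2,0)$ theory has the smallest $a$-anomaly of any interacting SCFT. We also prove the sharp bounds $11/42\leq a/c_3\leq 199/168$, where $c_3$ normalizes the stress-tensor two-point function, and show that in the absence of free fields $a/c_3$ is minimized by the E-string theory. The arguments assume the standard description of the moduli space of vacua, which we spell out. They use no classification of theories or of flows.
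\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The coefficient $a$ of the Euler density in the trace anomaly is expected to count the degrees of freedom of an even-dimensional conformal field theory \cite{Cardy}. In two and four dimensions it is positive, and it decreases along renormalization group (RG) flows \cite{Zam,HM,KS}. In six dimensions neither property is known in general (see for instance \cite{Elvang}). For unitary $\CN=(1,0)$ superconformal field theories (SCFTs) the situation is as follows:

\begin{itemize}
\item[1.)] {\it Positivity.} C\'ordova, Dumitrescu, and Intriligator \cite{CDI} showed that SCFTs have no continuous 2-group symmetries. This justifies the anomaly algorithm of \cite{OSTY}, and they used it to prove that $a>0$ in every SCFT with a tensor branch. In four dimensions more is true: conformal collider bounds confine $a/c$ between its free-field values \cite{HM}. The 6d collider bounds do not involve $a$, which first appears in the stress-tensor four-point function.

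\item[2.)] {\it Monotonicity.} All supersymmetric flows out of a 6d SCFT are triggered by vacuum expectation values (vevs) \cite{LL,CDIdef}. The $a$-theorem $\Delta a>0$ was proved for $(2,0)$ flows in \cite{CDY}, and for all tensor branch flows in \cite{CDIa}. Higgs branch flows are harder, because they break the $SU(2)_R$ symmetry whose anomalies determine $a$. For them there is a large numerical survey \cite{HR}, and there are proofs for particular families: flows labeled by nilpotent orbits \cite{MRT,BL}, flows between A-type orbi-instantons \cite{FGL}, and induced flows between conformal matter theories of types A and D \cite{BZ2}. Each proof relies on explicit formulas for its family. Many other Higgs branch flows exist \cite{BZ1}, and even for orbi-instantons a microscopic description of the IR $R$-symmetry has only recently been proposed \cite{BBL}.
\end{itemize}

\noindent In this paper we prove a single inequality that contains the positivity result of \cite{CDI} together with the $a$-theorem for tensor, Higgs, and mixed branch flows. We also prove a 6d counterpart of the bounds on $a/c$.

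\subsection{Review of Moduli Spaces and Anomalies}\label{ssec:review}

We assume that every SCFT $\CT$ under discussion has the following three properties. (We ignore discrete gaugings, which do not affect $a$.)

\begin{itemize}
\item[(A1)] {\it Generic points.} The massless fields at a generic point of the tensor branch are $n_T$ tensor multiplets, $n_H$ hyper multiplets, and $n_V$ vector multiplets with a semi-simple gauge algebra. An SCFT without a tensor branch consists of free hyper multiplets. The tensor scalars $\phi$ take values in $V={\mathbb R}^{n_T}$. The Dirac pairing is a positive-definite inner product on $V$, which we write as a dot product.

\item[(A2)] {\it Walls.} The tensor branch is a cone $e_i\cdot\phi\geq0$ $(i=1,\ldots,r)$. On its $i$-th wall a BPS string of charge $e_i\in V$ becomes tensionless. The $e_i$ are a basis for the lattice of dynamical string charges, their inner products are integers, and
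\begin{equation}\label{obtuse}
e_i\cdot e_j\leq 0\qquad (i\neq j)~.
\end{equation}
Each simple gauge algebra $\g_i$ has its own wall, for which $e_i$ is the charge of the instanton string. We call these walls gauged. Each remaining wall supports the rank-1 E-string theory (an E-wall) or the $A_1$ $(2,0)$ theory (an M-wall). The $n_T-r$ directions orthogonal to all $e_i$ are decoupled free tensor multiplets. On the open face where $\phi$ lies on exactly the walls in a set $S$, the low-energy theory consists of the SCFT $\CT_S$ with those walls, $n_T-|S|$ tensor multiplets, the gauge fields of the walls $i\notin S$, and hyper multiplets.

\item[(A3)] {\it Mixed branches.} Every Higgs branch vacuum flows to an SCFT, possibly a free one. Every branch of the moduli space is locally the product of a tensor factor and a hyper factor. The two kinds of vevs can be scaled independently, and hence turned on in either order. The Dirac pairing, the string charges and tensions, and the Green-Schwarz (GS) couplings to gauge fields and gravity do not depend on the hyper vevs.
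\end{itemize}

\noindent Property (A1) is the assumption made in \cite{CDI}. Properties (A2) and (A3) are additional, and we do not derive them from the axioms of conformal field theory. They are standard, and as far as we know they hold in all constructions of 6d SCFTs (see \cite{HMRV,Bhardwaj,review}). For two gauged walls, \eqref{obtuse} follows from anomaly cancellation. Property (A3) expresses the decoupling of tensor and hyper multiplets required by supersymmetry \cite{SW}, and the quantization of GS couplings. We assume nothing further about which walls or gauge algebras can appear together. We refer to $r$ as the rank.

The anomaly polynomial is the sum of a 1-loop term and a GS term \cite{OSTY,Int},
\begin{equation}\label{GS}
\CI^{(8)}_\text{GS}=\frac12\,\CI^{(4)}\cdot\CI^{(4)}~,\qquad
\CI^{(4)}=\sum_{i\text{ gauged}} e_i\,c_2(f_i)+\bh\,c_2(R)-\by\,p_1(T)~.
\end{equation}
The vectors $\bh,\by$ lie in the span of the $e_i$, so they are fixed by $h_i=e_i\cdot\bh$ and $y_i=e_i\cdot\by$. For gauged walls these numbers follow from the cancellation of mixed gauge-global anomalies \cite{OSTY,CDI}. For the other walls they were determined in \cite{OSTY,Int}. With $n_i=e_i\cdot e_i$ and $d_i=\dim\g_i$, they are
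\begin{equation}\label{walls}
\begin{array}{l|cccc}
 & n_i & h_i & y_i & d_i\\ \hline
\text{gauged wall} & \text{see \eqref{quartic}} & h^\vee_{\g_i} & (T_i-2h_i)/24 & \dim \g_i\\
\text{E-wall} & 1 & 1 & 1/4 & 0\\
\text{M-wall} & 2 & 1 & 0 & 0
\end{array}
\end{equation}
Here $T_i\geq0$ is the total Dynkin index of the hyper multiplets under $\g_i$. The index $T_2(\rho)$ is normalized so that $T_2(\text{adj})=2h^\vee$, and it is a positive integer for every non-trivial representation. We define
\begin{equation}
\bw=\bh+\by~,\qquad X_i=e_i\cdot\bw=h_i+y_i>0~.
\end{equation}

Write $4!\,\CI^{(8)}\supset\alpha c_2(R)^2+\beta c_2(R)p_1(T)+\gamma p_1(T)^2+\delta p_2(T)$. The anomaly multiplet relations state that $a=\frac{16}{7}(\alpha-\beta+\gamma)+\frac67\delta$ \cite{CDIa} and $c_3=4\alpha-6\beta+8\gamma+2\delta$ \cite{YZ,BT,CDIc}. The anomaly $c_3$ is proportional to the coefficient of the stress-tensor two-point function, and a free $(2,0)$ tensor multiplet has $a=c_3=1$. The GS term contributes $12\,\bh^2$, $-24\,\bh\cdot\by$, and $12\,\by^2$ to $\alpha$, $\beta$, and $\gamma$. Adding the 1-loop terms in table 1 of \cite{CDI} gives
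\begin{align}
a&=\frac{192}{7}\,\bw^2+\frac{11n_H+199n_T-251n_V}{210}~,\label{a}\\
c_3&=48\,\bw\cdot(\bw+\by)+\frac{n_H+4n_T-6n_V}{5}~,\label{c}\\
\delta&=-\frac{n_H-n_V+29n_T}{60}~.\label{delta}
\end{align}

\subsection{A Lower Bound on $a$ from Every Vacuum}

Consider any supersymmetric vacuum of $\CT$. At low energies it contains an interacting SCFT $\CT_0$, which may be absent, and weakly-coupled multiplets in numbers $n_H^\text{IR},n_T^\text{IR},n_V^\text{IR}$. We call the vacuum trivial if its low-energy theory is an SCFT with the same walls, Dirac pairing, gauge algebras, and anomalies $\alpha,\beta,\gamma,\delta$ as $\CT$. This happens, for instance, when only decoupled free fields have vevs.

Our main result is that, given (A1)--(A3), {\it every non-trivial vacuum satisfies}
\begin{equation}\label{main}
\boxed{~a(\CT)\;\geq\;a(\CT_0)+\frac{11\,n_H^\text{IR}+199\,n_T^\text{IR}+1201\,n_V^\text{IR}}{210}+\frac{96}{7}~}
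\end{equation}
Every massless multiplet now enters with a positive weight, including the vector multiplets that enter \eqref{a} with weight $-251/210$.

The constant $96/7$ cannot be improved, since the $A_1$ $(2,0)$ theory, with $a=103/7$, saturates \eqref{main} on both its tensor branch and its Higgs branch. The weight of the vector multiplets is very nearly optimal. On their tensor branches, the six rank-1 theories without matter, with gauge algebras $\mathfrak{su}(3)$, $\mathfrak{so}(8)$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$, $\mathfrak e_8$ \cite{Seiberg,BV}, all exceed the bound by exactly $4/35$.

For tensor branch vacua, \eqref{main} is proved in section \ref{ssec:tensor}. That part is a uniform version of the estimates in section 4 of \cite{CDI}, extended to ungauged walls and to all faces. The essential new step is the Higgs branch, treated in section \ref{sec:higgs}.

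\subsection{Application 1: The $a$-Theorem and the Smallest Interacting SCFT}

Let $\CT'$ be the IR SCFT of a non-trivial Higgs branch vacuum, including its free fields. Then \eqref{main} reads
\begin{equation}\label{athm}
\Delta a=a(\CT)-a(\CT')\geq\frac{96}{7}~.
\end{equation}
Together with the tensor branch result of \cite{CDIa}, this completes the $a$-theorem for supersymmetric flows among theories satisfying (A1)--(A3). It covers flows that are not triggered by a flavor moment map, flows that involve small instanton transitions, and flows that split $\CT$ into several SCFTs.

The proof does not follow the $R$-symmetry along the flow. Instead we compare the two tensor branches. Each string charge of $\CT'$ is a non-negative combination of string charges of $\CT$. Because of \eqref{obtuse}, $\Delta a$ is then bounded below by a sum of rank-1 terms, and these are controlled by group theory.

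Applying \eqref{main} at a generic point of the tensor branch shows that every interacting SCFT satisfies
\begin{equation}\label{amin}
a\geq\frac{103}{7}~,
\end{equation}
with equality only for the $A_1$ $(2,0)$ theory (see section \ref{ssec:tensor}).

\subsection{Application 2: Bounds on $a/c_3$}

The same tools sharpen $a>0$ in a second way. In section \ref{sec:ac} we show that every SCFT satisfying (A1) and (A2) obeys
\begin{equation}\label{acall}
\frac{11}{42}\leq\frac{a}{c_3}\leq\frac{199}{168}~.
\end{equation}
The lower bound is saturated only by free hyper multiplets, and the upper bound only by free tensor multiplets. This is the analogue of the 4d $\CN=2$ bounds $\frac12\leq\frac ac\leq\frac54$ of \cite{HM}. (Bounds on 6d anomalies suggested by supersymmetric R\'enyi entropy are discussed in \cite{YZ}.)

The window is much narrower once free fields are removed. We call an SCFT reduced if $n_T=r\geq1$ and the number of gauge-neutral hyper multiplets on its tensor branch is at most the number of M-walls. (The $A_1$ $(2,0)$ theory has one such hyper multiplet, which does not decouple at the origin.) Reduced theories satisfy
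\begin{equation}\label{acred}
0.4824\approx\frac{9199}{19068}\leq\frac{a}{c_3}<\frac{22}{35}\approx0.6286~.
\end{equation}
The lower bound is saturated exactly by products of rank-1 E-string theories. We do not claim that the upper bound in \eqref{acred} is optimal.

\section{Further Aspects of Tensor Branch Anomalies}

\subsection{Constraints on a Single Wall}\label{ssec:wall}

Consider a gauged wall and drop its label. Let $N_\rho\geq0$ be the number of hyper multiplets in the non-trivial irreducible representation $\rho$ of $\g$, so that $T=\sum_\rho N_\rho T_2(\rho)$. Gauge anomaly cancellation requires that, for every hermitian generator $F$,
\begin{equation}\label{quartic}
\Tr_\text{adj}F^4-\sum_\rho N_\rho\Tr_\rho F^4=3n\,(\Tr F^2)^2~,\qquad \Tr=\frac{1}{2h}\Tr_\text{adj}~.
\end{equation}
We use this identity in two ways.

First we average it over $F$. Choose generators with $\Tr t^At^B=\delta^{AB}$. In the representation $\rho$ we have $t^At^A=C_\rho$ and $t^At^Bt^A=(C_\rho-h)t^B$, where $C_\rho=T_2(\rho)d/\dim\rho$. Set $F=x_At^A$, with independent unit Gaussians $x_A$. The three Wick contractions give\footnote{~These are the combinations in Okubo's quartic trace identity \cite{Okubo}. Averaging lets us use them even when $\g$ has an independent quartic Casimir.}
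\begin{equation}
\langle\Tr_\rho F^4\rangle=T_2(\rho)\,d\,(3C_\rho-h)~,\qquad \langle(\Tr F^2)^2\rangle=d(d+2)~.
\end{equation}
The first average is positive, so $3C_\rho>h$. Hence any representation $\rho$ without singlets satisfies
\begin{equation}\label{dimrho}
\dim\rho\leq\frac{3d}{h}\,T_2(\rho)~.
\end{equation}
The average of \eqref{quartic} is $10h^2-\sum_\rho N_\rho T_2(\rho)(3C_\rho-h)=3n(d+2)$. Therefore
\begin{equation}\label{hn}
\frac{h^2}{n}\geq\frac{3}{10}(d+2)~,\qquad X=\frac{11h}{12}+\frac{T}{24}\geq\frac{11h}{12}~.
\end{equation}
Both inequalities are saturated when there is no charged matter. The second one was used in \cite{CDI}.

Next we evaluate \eqref{quartic} on the coroot $H$ of a long root, for which $\Tr H^2=2$. The eigenvalues of $H$ are integers, so $\Tr_\rho H^4\geq\Tr_\rho H^2=2T_2(\rho)$. In the adjoint representation $\pm2$ occur once each and all other eigenvalues are $0,\pm1$, so $\Tr_\text{adj}H^4=4h+24$. Thus $12n\leq 24+4h-2T$, or\footnote{~This is the non-negativity of the genus defined in \cite{KPT}.}
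\begin{equation}\label{genus}
n\leq 2-4y~.
\end{equation}
E-walls and M-walls saturate \eqref{genus}.

We also need three facts about simple Lie algebras,
\begin{equation}\label{lie}
d\leq(h-1)(2h-1)~,\qquad d+2\geq\frac52\,h~,\qquad h^2\leq\frac{18}{5}(d+2)~.
\end{equation}
They can be read off from $d=h^2-1$ for $\mathfrak{su}$ and $d=(h-1)(2h-1)$ for $\mathfrak{sp}$ (both with $h\geq2$), from $d=\frac12(h+1)(h+2)$ for $\mathfrak{so}$ (with $h\geq3$), and from the exceptional values $(h,d)=(4,14)$, $(9,52)$, $(12,78)$, $(18,133)$, $(30,248)$. The first inequality in \eqref{lie} also holds for ungauged walls.

For a gauged wall, \eqref{hn} and \eqref{lie} imply $n\leq12$, as well as
\begin{equation}
\frac{48X^2}{n}\geq\frac{121}{10}(d+2)~,\qquad
\frac{96X}{n}-\frac{12d}{h}\geq\Big(\frac{132}{5}-12\Big)\frac{d+2}{h}\geq36~.
\end{equation}
The pair $(48X^2/n,\,96X/n)$ equals $(75,120)$ for an E-wall and $(24,48)$ for an M-wall. We conclude that walls of all three types satisfy
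\begin{equation}\label{anywall}
n\leq12~,\qquad \frac{48X^2}{n}\geq\frac{121}{10}\,d+24~,\qquad \frac{96X}{n}-\frac{12d}{h}\geq36~.
\end{equation}

\subsection{Two Inequalities for Obtuse Vectors}

Let $v_1,\ldots,v_k\in V$ be non-zero vectors with $v_i\cdot v_j\leq0$ for $i\neq j$. We call such a family obtuse. Suppose that $\bu\in V$ satisfies $\bu\cdot v_i\geq x_i\geq0$ for all $i$. Then
\begin{equation}\label{bessel}
\bu^2\geq\sum_i\frac{x_i^2}{v_i^2}~.
\end{equation}
To see this, call the right-hand side $\Sigma$ and let ${\mathbf t}=\sum_i x_iv_i/v_i^2$. We have $\bu\cdot{\mathbf t}\geq\Sigma$, and obtuseness gives ${\mathbf t}^2\leq\Sigma$. Hence $0\leq(\bu-{\mathbf t})^2\leq\bu^2-\Sigma$.

If in addition the $v_i$ are linearly independent and $\bu=\sum_iu_iv_i$, then
\begin{equation}\label{coeff}
u_i\geq\frac{x_i}{v_i^2}\geq0~.
\end{equation}
This is the familiar positivity of the inverse of a Cartan-like matrix, which also enters \cite{CDI}. For a short proof, write $\bu=\bu_+-\bu_-$ by separating the positive and negative coefficients. Then $0\leq\bu\cdot\bu_-\leq-\bu_-^2$, so $\bu_-=0$. It follows that $v_i^2u_i=\bu\cdot v_i+\sum_{j\neq i}|v_i\cdot v_j|u_j\geq x_i$.

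\subsection{Flows onto the Tensor Branch}\label{ssec:tensor}

Consider a vacuum on the open face labeled by $S$. Let $P$ be the orthogonal projection onto the subspace of $V$ orthogonal to all $e_s$ with $s\in S$. The vector $\bw_S=\bw-P\bw$ lies in the span of the $e_s$ and satisfies $\bw_S\cdot e_s=X_s$, so it is the vector $\bw$ of the theory $\CT_S$. Subtracting \eqref{a} for $\CT_S$ from \eqref{a} for $\CT$ gives
\begin{equation}
a(\CT)-a(\CT_S)=\frac{192}{7}(P\bw)^2+\frac{11n^\text{IR}_H+199n^\text{IR}_T-251n^\text{IR}_V}{210}~,\qquad n_V^\text{IR}=\sum_{i\notin S}d_i~.
\end{equation}
By \eqref{coeff}, $\bw_S$ is a non-negative combination of the $e_s$. For $i\notin S$ we thus have $P\bw\cdot e_i=X_i-\bw_S\cdot e_i\geq X_i$. Now \eqref{bessel} and \eqref{anywall} give
\begin{equation}
\frac{192}{7}(P\bw)^2\geq\frac47\sum_{i\notin S}\frac{48X_i^2}{n_i}\geq\frac{1452}{210}\,n_V^\text{IR}+\frac{96}{7}\,(r-|S|)~,
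\end{equation}
and therefore
\begin{equation}\label{tensor}
a(\CT)\geq a(\CT_S)+\frac{11n^\text{IR}_H+199n^\text{IR}_T+1201n^\text{IR}_V}{210}+\frac{96}{7}\,(r-|S|)~.
\end{equation}
The vacuum is trivial when $|S|=r$, so this proves \eqref{main} on the tensor branch.

To obtain \eqref{amin}, take $S$ to be empty. An interacting theory has $r\geq1$. If $r\geq2$, or if there is a gauged wall, the right-hand side of \eqref{tensor} exceeds $103/7$. Up to free fields, which increase $a$, the remaining cases are the E-string theory, with $a=9199/210$, and the $A_1$ $(2,0)$ theory, with $a=103/7$.

\section{The $a$-Theorem for Higgs Branch Flows}\label{sec:higgs}

In this section we prove \eqref{athm}. Primes denote quantities of the IR theory $\CT'$, whose walls we label by $b$. We first relate the tensor branches of $\CT$ and $\CT'$. We then treat rank-1 theories, and finally reduce the general case to the inequalities found at rank 1.

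\subsection{Matching the UV and IR Tensor Branches}\label{ssec:match}

A generic point on the tensor branch of $\CT'$ is a mixed branch vacuum of $\CT$, with tensor vevs much smaller than the hyper vevs. By (A3) we may reverse this hierarchy. Scaling the hyper vevs to zero then maps a neighborhood of this point isometrically into the tensor branch of $\CT$. There are finitely many faces, so we can choose the point and its neighborhood such that the image lies in one open face. Let $S$ be the label of that face and $P$ the associated projection. Our vacuum is now described by a small hyper vev in the low-energy theory on the face, in which $\CT_S$ and the hyper multiplets are weakly gauged by $\oplus_{i\notin S}\,\g_i$. This has three consequences.\footnote{~In F-theory they correspond to familiar properties of curve classes under complex structure deformations \cite{Geom}.}

\begin{itemize}
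\item[\it (i)] {\it Tensor multiplets.} The face has dimension $n_T-|S|$, so $n_T'\leq n_T-|S|$. Conversely, the $n_T-|S|$ weakly-coupled tensor multiplets on the face are chiral, and a small hyper vev cannot lift them. Hence
\begin{equation}\label{H1}
n_T'=n_T-|S|~,\qquad V'=PV~,
\end{equation}
and the Dirac pairing on $V'$ is inherited from $V$. A generic point on the tensor branch of $\CT'$ has no further tensor multiplets and no interacting sector. The vev therefore Higgses $\CT_S$ to a theory without a tensor branch, i.e.~to hyper multiplets alone. It follows that the gauge algebra of $\CT'$ is a subalgebra of $\oplus_{i\notin S}\,\g_i$.

\item[\it (ii)] {\it String charges.} For each wall $b$ of $\CT'$,
\begin{equation}\label{H2}
e_b'=\sum_{i\notin S}m_{bi}\,Pe_i~,\qquad m_{bi}\in{\mathbb Z}_{\geq0}~.
\end{equation}
Suppose first that $b$ is gauged. The GS 4-form on the face is $P\CI^{(4)}$ \cite{OSTY}. Restricting it to the unbroken gauge algebra gives \eqref{H2}, where $m_{bi}$ is the embedding index of the homomorphism $\g_b'\to\g_i$.

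If $b$ is not gauged, the $m_{bi}$ are still integers, because by (A2) the $Pe_i$ are a basis for the string charges on the face. To fix their sign, note that the $D$-term equations do not involve the gauge couplings. The same hyper vev thus defines a vacuum without an interacting sector at every point of the open face. No wall of $\CT'$ is met there, so $e_b'\cdot\phi>0$ on the whole open face. The numbers $Pe_i\cdot\phi$ take arbitrary positive values on it, and hence $m_{bi}\geq0$.

\item[\it (iii)] {\it Gravitational couplings.} By (A3), the coupling $P\by$ of the tensor multiplets to $p_1(T)$ is unaffected by the hyper vev. The irreducible gravitational anomaly \eqref{delta} is matched, since Poincar\'e symmetry is unbroken. Therefore
\begin{equation}\label{H3}
y_b'=e_b'\cdot\by~,\qquad n_H'-n_V'+29n_T'=n_H-n_V+29n_T~.
\end{equation}
We do not require $\by'=P\by$. A component of $P\by$ along the free tensor multiplets of $\CT'$ is an irrelevant coupling, which does not contribute to $a(\CT')$.
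\end{itemize}

There is no matching condition for $\bh$, because the vev breaks $SU(2)_R$. We measure the mismatch by the integers
\begin{equation}\label{eps}
\ep_b=\sum_{i\notin S}m_{bi}h_i-h_b'~,\qquad D_b=\sum_{i:\,m_{bi}>0}d_i-d_b'~.
\end{equation}
Finally, we use \eqref{H1} and \eqref{H3} to eliminate the hyper multiplets from \eqref{a},
\begin{equation}\label{Da}
\frac74\,\Delta a=48\,(\bw^2-\bw'^2)-2\,(n_V-n_V')-|S|~.
\end{equation}
The last two terms have the wrong sign. We must show that the first term is positive and outweighs them.

\subsection{Proof for Rank-1 Theories}\label{ssec:rk1}

If $r=1$, then \eqref{H2} allows $\CT'$ to have at most one wall. Suppose first that it has none. Then $\bw'=0$, and \eqref{Da} becomes $\frac74\Delta a=A_1-|S|$, where for any wall $i$ we define
\begin{equation}\label{A}
A_i=\frac{48X_i^2}{n_i}-2d_i~,\qquad A_i=24\ \text{ for M-walls}~,\qquad A_i\geq54\ \text{ otherwise}~.
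\end{equation}
The bound follows from \eqref{anywall} and $d_i\geq3$ for gauged walls, and from $A_i=75$ for E-walls. The set $S$ cannot consist of a single M-wall. The moduli space of the $A_1$ $(2,0)$ theory is ${\mathbb R}^5/{\mathbb Z}_2$, and none of its vacua contains only hyper multiplets. Hence $\frac74\Delta a\geq24$, which is \eqref{athm}.

Suppose next that $\CT'$ has a wall $b$. Then $S$ is empty and $e_b'$ is a multiple of $e_1$. By \eqref{H3} and \eqref{eps} we have $\bw\cdot e_b'=X_b'+\ep_b$. Thus \eqref{Da} becomes $\frac74\Delta a=B_b$, where
\begin{equation}\label{Bdef}
B_b=\frac{48\,\ep_b(\ep_b+2X_b')}{n_b'}-2D_b~.
\end{equation}
We need to bound the number $D_b$ of broken generators in terms of $\ep_b$. We claim that
\begin{equation}\label{count}
\ep_b\geq0~,\qquad D_b\leq\ep_b(2\ep_b+1)+\frac{6d_b'}{h_b'}\,\ep_b~.
\end{equation}
We also claim that $\ep_b=0$ only if a single $m_{bi}$ is non-zero, $m_{bi}=1$, and the walls $b$ and $i$ have the same gauge algebra or are both ungauged. We prove these statements for arbitrary rank, since they will be needed below. We drop the label $b$.

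\begin{itemize}
\item[(a)] {\it The IR wall is not gauged.} Here $h'=1$ and $d'=0$. Some $m_i$ is non-zero and all $h_i\geq1$. Hence $\ep\geq0$, with equality only in the stated case. The numbers $k_i=h_i-1$ of the walls with $m_i>0$ satisfy $\sum k_i\leq\ep$. By \eqref{lie}, $D\leq\sum k_i(2k_i+1)\leq\ep(2\ep+1)$.

\item[(b)] {\it The IR wall is gauged.} Let $\mathfrak G$ be the sum of those $\g_i$ with $m_i>0$, so that $\g'\subset\mathfrak G$. Complexify, and decompose orthogonally into representations of $\g'$,
\begin{equation}
\mathfrak G=\g'\oplus\mathfrak z\oplus\mathfrak q~,\qquad D=\dim\mathfrak z+\dim\mathfrak q~.
\end{equation}
Here $\mathfrak z$ is the commutant of $\g'$, and $\mathfrak q$ contains no singlets. The index of $\mathfrak G$ under $\g'$ is $2\sum_im_ih_i$, so $T_2(\mathfrak q)=2\ep$. This shows that $\ep\geq0$, and \eqref{dimrho} gives $\dim\mathfrak q\leq6\ep d'/h'$.

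The algebra $\mathfrak z$ acts on $\mathfrak q$, and this action is faithful. Its kernel is an ideal of $\mathfrak z$ that commutes with $\g'$ and $\mathfrak q$, and hence an ideal of $\mathfrak G$. It is therefore a sum of factors $\g_i$ that commute with $\g'$. There are no such factors, because $\g'$ projects non-trivially to each $\g_i\subset\mathfrak G$.

The action of $\mathfrak z$ on $\mathfrak q$ commutes with $\g'$ and preserves the Killing form. So $\mathfrak z$ embeds into a direct sum of classical algebras: an orthogonal algebra for each real representation in $\mathfrak q$, a symplectic algebra for each pseudoreal one, and a general linear algebra for each complex conjugate pair. For multiplicity $k$ these have dimensions $\frac12k(k-1)$, $\frac12k(k+1)$, and $k^2$, and they account for $k$, $k$, and $2k$ irreducible summands of $\mathfrak q$. If $\mathfrak q$ has $N$ irreducible summands in total, it follows that $\dim\mathfrak z\leq\frac12N(N+1)$. Each summand has index at least one, so $N\leq2\ep$ and $\dim\mathfrak z\leq\ep(2\ep+1)$. This proves \eqref{count}. If $\ep=0$, then $\mathfrak q=\mathfrak z=0$ and $\mathfrak G=\g'$.
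\end{itemize}

Substituting \eqref{count} into \eqref{Bdef} and applying \eqref{anywall} to the IR wall, we find
\begin{equation}\label{B}
B_b\geq\Big(\frac{48}{n_b'}-4\Big)\ep_b^2+\Big(\frac{96X_b'}{n_b'}-\frac{12d_b'}{h_b'}-2\Big)\ep_b\geq34\,\ep_b~.
\end{equation}
Either $\ep_b=0$ and the vacuum is trivial, or $\frac74\Delta a\geq34$. This proves \eqref{athm} at rank 1.

\subsection{Generalization to Higher Rank}

At higher rank, one UV wall can contribute to several IR walls, and one IR wall can receive contributions from several UV walls. Let $L$ be the set of UV walls that are lost in the flow,
\begin{equation}
L=S\;\cup\;\{\,i\notin S\ :\ m_{bi}=0\text{ for all }b\,\}~.
\end{equation}
We will show that $\Delta a$ is bounded below by the sum of the rank-1 expressions,
\begin{equation}\label{sum}
\frac74\,\Delta a\geq\sum_bB_b+\sum_{i\in L}A_i-|S|~.
\end{equation}

We begin by expressing $e_b'$ in terms of the $e_i$. For $i\notin S$, the vector $Pe_i-e_i$ lies in the span of the $e_s$, and its inner product with each $e_s$ is $-e_i\cdot e_s\geq0$. By \eqref{coeff} it is a non-negative combination of the $e_s$. Thus \eqref{H2} takes the form
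\begin{equation}\label{eprime}
e_b'=\sum_{i\notin S}m_{bi}\,e_i+\sum_{s\in S}q_{bs}\,e_s~,\qquad q_{bs}\geq0~.
\end{equation}
Since $h_s>0$, this implies $e_b'\cdot\bh\geq h_b'+\ep_b$. Adding the first equation in \eqref{H3} gives
\begin{equation}\label{we}
e_b'\cdot\bw\geq X_b'+\ep_b~.
\end{equation}

The key observation is that the IR charges and the lost UV charges together form an obtuse family,
\begin{equation}\label{family}
\{e_b'\}\;\cup\;\{e_i\}_{i\in L}~.
\end{equation}
Each of the two subsets is obtuse by \eqref{obtuse}, applied to $\CT'$ and to $\CT$. If $i\in S$, then $e_i\cdot e_b'=0$ because $e_b'\in PV$. If $i\in L\setminus S$, then $e_i$ does not appear in \eqref{eprime}, so $e_i\cdot e_b'\leq0$.

Now set $\bu=\bw-\bw'$. By \eqref{coeff},
\begin{equation}
\bw'=\sum_bw_b'\,e_b'~,\qquad w_b'\geq\frac{X_b'}{n_b'}>0~.
\end{equation}
From \eqref{we} we have $\bu\cdot e_b'\geq\ep_b\geq0$. For $i\in L$ we have $\bu\cdot e_i=X_i-\sum_bw_b'\,e_b'\cdot e_i\geq X_i$. We can therefore apply \eqref{bessel} to $\bu$ and the family \eqref{family}, and we can bound $\bu\cdot\bw'$ term by term,
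\begin{equation}
\bu^2\geq\sum_b\frac{\ep_b^2}{n_b'}+\sum_{i\in L}\frac{X_i^2}{n_i}~,\qquad
\bu\cdot\bw'=\sum_bw_b'\,\bu\cdot e_b'\geq\sum_b\frac{X_b'\,\ep_b}{n_b'}~.
\end{equation}
Since $\bw^2-\bw'^2=\bu^2+2\,\bu\cdot\bw'$, it follows that
\begin{equation}\label{wdiff}
\bw^2-\bw'^2\geq\sum_b\frac{\ep_b(\ep_b+2X_b')}{n_b'}+\sum_{i\in L}\frac{X_i^2}{n_i}~.
\end{equation}

It remains to count vector multiplets. Every wall outside $L$ contributes its dimension $d_i$ to at least one $D_b$, so
\begin{equation}\label{nvdiff}
n_V-n_V'\leq\sum_bD_b+\sum_{i\in L}d_i~.
\end{equation}
Substituting \eqref{wdiff} and \eqref{nvdiff} into \eqref{Da} gives \eqref{sum}. With \eqref{A}, \eqref{B}, and $S\subset L$, we arrive at
\begin{equation}\label{final}
\frac74\,\Delta a\geq34\sum_b\ep_b+24\,|L|-|S|\geq0~.
\end{equation}

Suppose that $L$ is empty and all $\ep_b$ vanish. By the statement below \eqref{count}, each $e_b'$ is then equal to one $e_i$, with the same gauge algebra, and every $e_i$ occurs. By \eqref{H1} and \eqref{H3}, the two theories also have the same $\by$, $n_T$, and $n_H$. The vacuum is trivial.

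In all other cases the middle expression in \eqref{final} is at least $24$, except when all $\ep_b$ vanish and $L=S$ is a single wall. As explained below \eqref{A}, that wall is not an M-wall, so \eqref{sum} gives $\frac74\Delta a\geq53$. This proves \eqref{athm} for all ranks.

Finally, consider a general vacuum of $\CT$. By (A3) it can be reached by a Higgs branch flow $\CT\to\CT'$, followed by a flow onto the tensor branch of $\CT'$. We apply \eqref{final} and \eqref{athm} to the first step and \eqref{tensor} to the second. Unless both steps are trivial, at least one of them supplies the constant $96/7$. This completes the proof of \eqref{main}.

We close this section with three known flows that illustrate the ingredients:
\begin{itemize}
\item The rank-1 theory with gauge algebra $\mathfrak{su}(N)$ and $2N$ flavors has $n=2$ and $y=0$. It flows to the same theory with $N\to N-1$, plus free hyper multiplets. Here $\ep=1$ and $D=2N-1$, so $\Delta a=\frac{88}{7}(2N-1)$.

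\item The rank-2 E-string theory has an E-wall $e_1$ and an M-wall $e_2$, with $e_1\cdot e_2=-1$. It flows to two rank-1 E-string theories and a free hyper multiplet. The IR charges $e_1'=e_1$ and $e_2'=e_1+e_2$ are orthonormal, and $(\ep_1,\ep_2)=(0,1)$. Both sides of \eqref{wdiff} equal $7/2$, and $\Delta a=96$.

\item Take two $\mathfrak{so}(8)$ walls $e_1,e_3$ without matter, joined by an E-wall $e_2$, so that $e_1\cdot e_2=e_2\cdot e_3=-1$. Moving an M5-brane off the $D_4$ singularity Higgses the E-string theory. It leaves the diagonal $\mathfrak{so}(8)$ and a free $(2,0)$ tensor multiplet. Here $S=L=\{2\}$, $e'=e_1+2e_2+e_3$, and $\ep=6$. One finds $n'=4$ and $e'\cdot\by=-\frac12$, as required for $\mathfrak{so}(8)$ without matter. With $\bw^2=754/16$ and $\bw'^2=121/16$, \eqref{Da} gives $\Delta a=7368/7$.
\end{itemize}

\section{Bounds on the Ratio $a/c_3$ in 6d SCFTs}\label{sec:ac}

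In this section we prove \eqref{acred} and deduce \eqref{acall}. Consider a reduced theory and write $\bw=\sum_iw_ie_i$. By \eqref{coeff}, $w_i\geq X_i/n_i$. Since $\bw^2=\sum_iw_iX_i$ and $\bw\cdot\by=\sum_iw_iy_i$, every linear combination of $a$ and $c_3$ can be organized as a sum over walls.

\subsection{Proof of the Upper Bound}

From \eqref{a} and \eqref{c}, with $n_T=r$,
\begin{equation}
\frac{22}{35}\,c_3-a=\frac{77\,n_H}{1050}+\sum_i\left[\frac{96}{35}\,w_i\,(h_i+12y_i)+\frac{463\,d_i-467}{1050}\right]~.
\end{equation}
A gauged wall has $h_i+12y_i=T_i/2\geq0$ and $d_i\geq3$. An ungauged wall has $h_i+12y_i\geq1$ and $w_i\geq\frac12$. Every bracket is therefore positive, and $a<\frac{22}{35}c_3$. Since $a>0$ by \eqref{tensor}, this also shows that $c_3>0$.

\subsection{Proof of the Lower Bound}

The rank-1 E-string theory has $a=9199/210$ and $c_3=454/5$. Let $\lambda=9199/19068$ be their ratio. Then
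\begin{equation}\label{low}
a-\lambda c_3=48\sum_iw_i\,(\mu X_i-\lambda y_i)+60\,\eta\,r-p\,n_H-v\,n_V~,
\end{equation}
where
\begin{equation}
\begin{aligned}
\mu&=\frac47-\lambda\approx0.08900~, &\qquad \eta&=\frac{\lambda-5\mu}{4}\approx0.00936~,\\
p&=\frac\lambda5-\frac{11}{210}\approx0.04411~, & v&=\frac{251}{210}-\frac{6\lambda}{5}\approx0.61632~,
\end{aligned}
\end{equation}
and we have used $\frac{199}{210}-\frac45\lambda=60\eta$.

The E-walls need care, because for them $\mu X_i-\lambda y_i=-\eta$ is negative while $w_i$ can be large. We transfer their contribution to their neighbors. Two distinct E-walls are orthogonal, since their charges are linearly independent unit vectors with an integer inner product. Let $j$ run over the walls that are not E-walls. For an E-wall $i$, the equation $e_i\cdot\bw=\frac54$ reads
\begin{equation}\label{wE}
w_i=\frac54+\sum_j|e_i\cdot e_j|\,w_j~.
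\end{equation}
When this is substituted into \eqref{low}, the constant $\frac54$ exactly cancels the term $60\eta$ of that wall. Moreover, $e_j$ is not in the span of the orthonormal E-wall charges, so $\sum_{\text{E-walls }i}(e_i\cdot e_j)^2<n_j$. Integrality and \eqref{genus} then give
\begin{equation}\label{nbr}
\sum_{\text{E-walls }i}|e_i\cdot e_j|\leq n_j-1\leq1-4y_j~.
\end{equation}

Let $N_j$ be the number of hyper multiplets charged under $\g_j$ if $j$ is gauged, and set $N_j=1$ for an M-wall. In a reduced theory $n_H\leq\sum_jN_j$. Combining \eqref{low}, \eqref{wE}, and \eqref{nbr}, and dropping the positive terms $60\eta$ of the remaining walls, we obtain
\begin{equation}
a-\lambda c_3\geq\sum_j\big(G_j-p\,N_j-v\,d_j\big)~,\qquad G_j=48\,w_j\,\big(\mu\,(h_j-4y_j)-\eta\big)~.
\end{equation}
We now check that every term in this sum is strictly positive. For a gauged wall, \eqref{dimrho} gives $N_j\leq3d_jT_j/h_j$.

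\begin{itemize}
\item[1.)] {\it M-walls.} Here $w_j\geq\frac12$, so $G_j\geq24(\mu-\eta)>p$.

\item[2.)] {\it Gauged walls with $y_j\leq0$.} Here $T_j\leq2h_j$, so $pN_j+vd_j\leq(6p+v)d_j<0.89\,d_j$. Since $-h_j/12\leq y_j\leq0$, we have $h_j-4y_j\geq2$ and $X_j(h_j-4y_j)=h_j^2-y_j(3h_j+4y_j)\geq h_j^2$. Using $w_j\geq X_j/n_j$ and \eqref{hn},
\begin{equation}
G_j\geq48\Big(\mu-\frac\eta2\Big)\frac{h_j^2}{n_j}\geq\frac{72}{5}\Big(\mu-\frac\eta2\Big)(d_j+2)>1.21\,d_j~.
\end{equation}

\item[3.)] {\it Gauged walls with $y_j>0$.} By \eqref{genus}, $n_j=1$ and $y_j\leq\frac14$. Hence $T_j\leq2h_j+6\leq5h_j$, so $pN_j+vd_j\leq(15p+v)d_j<1.28\,d_j$. Using $w_j\geq h_j$ and \eqref{lie},
\begin{equation}
G_j\geq48(\mu-\eta)\,h_j(h_j-1)\geq24(\mu-\eta)\,d_j>1.91\,d_j~.
\end{equation}
\end{itemize}

Thus $a\geq\lambda c_3$, with equality exactly when all walls are E-walls. In that case the walls are mutually orthogonal and the theory is a product of rank-1 E-string theories. This completes the proof of \eqref{acred}.

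For a general SCFT, \eqref{a} and \eqref{c} express $(a,c_3)$ as a sum of three contributions. The first comes from a reduced spectrum. It is present if $r\geq1$, has $c_3>0$, and obeys \eqref{acred}. The second comes from the remaining neutral hyper multiplets, each with $(a,c_3)=(\frac{11}{210},\frac15)$. The third comes from the free tensor multiplets, each with $(a,c_3)=(\frac{199}{210},\frac45)$. The ratio $a/c_3$ is a weighted average of the three ratios. The window \eqref{acred} lies strictly between $11/42$ and $199/168$, so \eqref{acall} follows, together with its cases of equality.

\begin{thebibliography}{99}

\bibitem{Cardy} J.~L.~Cardy, ``Is there a $c$-theorem in four dimensions?,'' Phys.\ Lett.\ B {\bf 215} (1988) 749.

\bibitem{Zam} A.~B.~Zamolodchikov, ``Irreversibility of the flux of the renormalization group in a 2D field theory,'' JETP Lett.\ {\bf 43} (1986) 730.

\bibitem{HM} D.~M.~Hofman and J.~Maldacena, ``Conformal collider physics: energy and charge correlations,'' arXiv:0803.1467.

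\bibitem{KS} Z.~Komargodski and A.~Schwimmer, ``On renormalization group flows in four dimensions,'' arXiv:1107.3987.

\bibitem{Elvang} H.~Elvang, D.~Z.~Freedman, L.-Y.~Hung, M.~Kiermaier, R.~C.~Myers, and S.~Theisen, ``On renormalization group flows and the $a$-theorem in 6d,'' arXiv:1205.3994.

\bibitem{CDI} C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, ``2-group global symmetries and anomalies in six-dimensional quantum field theories,'' arXiv:2009.00138.

\bibitem{OSTY} K.~Ohmori, H.~Shimizu, Y.~Tachikawa, and K.~Yonekura, ``Anomaly polynomial of general 6d SCFTs,'' arXiv:1408.5572.

\bibitem{LL} J.~Louis and S.~L\"ust, ``Supersymmetric AdS$_7$ backgrounds in half-maximal supergravity and marginal operators of $(1,0)$ SCFTs,'' arXiv:1506.08040.

\bibitem{CDIdef} C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, ``Deformations of superconformal theories,'' arXiv:1602.01217.

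\bibitem{CDY} C.~C\'ordova, T.~T.~Dumitrescu, and X.~Yin, ``Higher derivative terms, toroidal compactification, and Weyl anomalies in six-dimensional $(2,0)$ theories,'' arXiv:1505.03850.

\bibitem{CDIa} C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, ``Anomalies, renormalization group flows, and the $a$-theorem in six-dimensional $(1,0)$ theories,'' arXiv:1506.03807.

\bibitem{HR} J.~J.~Heckman and T.~Rudelius, ``Evidence for C-theorems in 6D SCFTs,'' arXiv:1506.06753.

\bibitem{MRT} N.~Mekareeya, T.~Rudelius, and A.~Tomasiello, ``T-branes, anomalies and moduli spaces in 6D SCFTs,'' arXiv:1612.06399.

\bibitem{BL} F.~Baume and C.~Lawrie, ``The bestiary of 6d $(1,0)$ SCFTs: nilpotent orbits and anomalies,'' arXiv:2312.13347.

\bibitem{FGL} M.~Fazzi, S.~Giri, and P.~Levy, ``Proving the 6d $a$-theorem with the double affine Grassmannian,'' arXiv:2312.17178.

\bibitem{BZ2} J.~Bao and H.~Y.~Zhang, ``Atomic Higgsings of 6D SCFTs II: induced flows,'' arXiv:2501.03313.

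\bibitem{BZ1} J.~Bao and H.~Y.~Zhang, ``Atomic Higgsings of 6D SCFTs,'' arXiv:2409.17224.

\bibitem{BBL} F.~Baume, G.~Bonori, and C.~Lawrie, ``Microscopic aspects of exceptional flows,'' arXiv:2612.25291.

\bibitem{HMRV} J.~J.~Heckman, D.~R.~Morrison, T.~Rudelius, and C.~Vafa, ``Atomic classification of 6D SCFTs,'' arXiv:1502.05405.

\bibitem{Bhardwaj} L.~Bhardwaj, ``Revisiting the classifications of 6d SCFTs and LSTs,'' arXiv:1903.10503.

\bibitem{review} J.~J.~Heckman and T.~Rudelius, ``Top down approach to 6D SCFTs,'' arXiv:1805.06467.

\bibitem{SW} N.~Seiberg and E.~Witten, ``Comments on string dynamics in six dimensions,'' arXiv:hep-th/9603003.

\bibitem{Int} K.~Intriligator, ``6d, $\CN=(1,0)$ Coulomb branch anomaly matching,'' arXiv:1408.6745.

\bibitem{YZ} S.~Yankielowicz and Y.~Zhou, ``Supersymmetric R\'enyi entropy and anomalies in six-dimensional $(1,0)$ superconformal theories,'' arXiv:1702.03518.

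\bibitem{BT} M.~Beccaria and A.~A.~Tseytlin, ``$C_T$ for higher derivative conformal fields and anomalies of $(1,0)$ superconformal 6d theories,'' arXiv:1705.00305.

\bibitem{CDIc} C.~C\'ordova, T.~T.~Dumitrescu, and K.~Intriligator, ``$\CN=(1,0)$ anomaly multiplet relations in six dimensions,'' arXiv:1912.13475.

\bibitem{Seiberg} N.~Seiberg, ``Non-trivial fixed points of the renormalization group in six dimensions,'' arXiv:hep-th/9609161.

\bibitem{BV} M.~Bershadsky and C.~Vafa, ``Global anomalies and geometric engineering of critical theories in six dimensions,'' arXiv:hep-th/9703167.

\bibitem{Okubo} S.~Okubo, ``Quartic trace identity for exceptional Lie algebras,'' J.\ Math.\ Phys.\ {\bf 20} (1979) 586.

\bibitem{KPT} V.~Kumar, D.~S.~Park, and W.~Taylor, ``6D supergravity without tensor multiplets,'' arXiv:1011.0726.

\bibitem{Geom} J.~J.~Heckman, D.~R.~Morrison, T.~Rudelius, and C.~Vafa, ``Geometry of 6D RG flows,'' arXiv:1505.00009.

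\end{thebibliography}

\end{document}
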